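\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Sum of Squared Degrees and the Spectral Radius of Hypergraphs with $e$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r$, we solve asymptotically the Ahlswede--Katona problem of maximizing the sum of squared degrees of an $r$-uniform hypergraph with $n$ vertices and $p\binom nr$ edges. A clique is optimal for $p\ge 1/2$, the complement of a clique is optimal for $p\le 1/2$, and every nearly optimal hypergraph is close to one of them. For all but $o(n^r)$ edge numbers we find the exact maximum. As an application, we determine the first three terms of the maximum spectral radius of an $r$-uniform hypergraph with $\binom kr+\alpha\binom k{r-1}$ edges, for $0<\alpha<1$ and $k\to\infty$. The structure of the maximum hypergraph changes at $\alpha=1/2$.
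\end{abstract}

\textsl{keywords:} Spectral radius, Uniform hypergraph, Sum of squared degrees, Ahlswede--Katona theorem, Brualdi--Hoffman problem

\section{History}

Brualdi and Hoffman \cite{BH} asked for the largest spectral radius of a graph with $e$ edges. Stanley \cite{St} gave a bound that is sharp for complete graphs, and Rowlinson \cite{Ro} proved that a clique with one further vertex is always optimal.

The spectral radius of an $r$-uniform hypergraph (an \emph{$r$-graph}) $H$ is
$$\rho(H)=\max_{\|\mathbf x\|_r=1} r\sum_{E\in H}x_E,\qquad\text{where } x_E=\prod_{v\in E}x_v .$$
Bai and Lu \cite{BL} proved that $\rho(H)\le\binom{x-1}{r-1}$ if $H$ has $\binom xr$ edges for a real $x\ge r-1$. Lu \cite{Lu} extended this to the $p$-spectral radius and the Lagrangian. These bounds are attained only at integers $x$. What happens between two binomial coefficients?

The answer depends on an older problem: maximize
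$$P_2(H)=\sum_v d(v)^2$$
over the $r$-graphs with $n$ vertices and $e$ edges. Ahlswede and Katona \cite{AK} proved in 1978 that for $r=2$ an initial segment of the colex order or of the lex order is optimal. Gruslys, Letzter and Morrison \cite{GLM1} discovered that the hypergraph version governs the maximum Lagrangian, and used this to disprove the Frankl--F\"uredi conjecture. In \cite{GLM2} they gave a $3$-graph on seven vertices that beats both orders, and remarked that the maximum for $r\ge3$ seems out of reach.

Bey \cite{Be}, extending a bound of de Caen, showed that the normalized degrees of an $r$-graph of density $p$ have variance at most $p(1-p)/r+o(1)$. Huang, Katona and Yue \cite{HKY} found the maximum of $P_2$ for certain values of $e$ of density tending to $0$ or $1$. The analogous question for degrees of $(r-1)$-sets is the Kleitman--West problem, whose asymptotics were recently given by Zeng \cite{Ze}; it is a different problem when $r\geq 3$.

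Our main theorem covers every density and every uniformity. Put
$$V_r(p)=q^{2-1/r}-q^2,\qquad\text{where } q=\max\{p,1-p\}.$$
By a \emph{clique} we mean a complete $r$-graph, possibly with isolated vertices. Throughout, implied constants may depend on $r$ and $\varepsilon$.

\begin{theorem}\label{main}
Fix $r\ge2$. Uniformly in $p$, the maximum of $P_2(H)$ over the $r$-graphs with $n$ vertices and $p\binom nr$ edges is
$$\bigl(p^2+V_r(p)+o(1)\bigr)\,n\binom{n-1}{r-1}^2 .$$
If $P_2(H)$ is within $o(n^{2r-1})$ of the maximum, then $H$ or its complement differs in $o(n^r)$ edges from a clique of density at least $1/2$.
\end{theorem}

For an $(r-1)$-graph $L$ on $[k]$, let $K_k^r+L$ be the complete $r$-graph on $[k]$ together with a new vertex whose link is $L$.

\begin{theorem}\label{spec}
Fix $r\ge3$ and $\varepsilon>0$. Let $e=\binom kr+\alpha\binom k{r-1}$ with $\varepsilon\le\alpha\le1-\varepsilon$, and put $\xi=\alpha^{1/(r-1)}$. As $k\to\infty$, the maximum spectral radius of an $r$-graph with $e$ edges is
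$$\binom{k-1}{r-1}+\binom{k-1}{r-2}\left(\xi^r+\frac{\xi^r(1-\xi^r)+\frac r2\,\xi^2V_{r-1}(\alpha)+o(1)}{k}\right).$$
For large $k$, every maximum hypergraph is of the form $K_k^r+L$, apart from isolated vertices. Up to $o(k^{r-1})$ edges, $L$ is a clique if $\alpha\ge\frac12+\varepsilon$, and the complement of a clique if $\alpha\le\frac12-\varepsilon$.
\end{theorem}

For $r=3$ this needs only the graph case of Theorem \ref{main}; the hypergraph case enters for $r\ge4$.

Theorem \ref{main} also leads to an exact result. Define an $r$-graph $Q_r(n,e)$ with $n$ vertices and $e$ edges recursively. Let $Q_1(n,e)$ consist of $e$ singletons. If $e\ge\frac12\binom nr$, write $e=\binom kr+s$ with $0\le s<\binom k{r-1}$, and take the edges of $K_k^r+Q_{r-1}(k,s)$. If $e<\frac12\binom nr$, take the complement of $Q_r\bigl(n,\binom nr-e\bigr)$.

\begin{theorem}\label{exact}
Fix $r\ge3$ and $\varepsilon>0$, and let $n$ be large. Suppose that $e=p\binom nr=\binom kr+\alpha\binom k{r-1}$ with $\frac12+\varepsilon\le p\le1-\varepsilon$ and $\varepsilon\le\alpha\le1-\varepsilon$. Apart from isolated vertices, the $r$-graphs with $n$ vertices and $e$ edges that maximize $P_2$ are exactly the $K_k^r+L$ in which $L$ maximizes $P_2$ for its order and size. Consequently $Q_r(n,e)$ maximizes $P_2$ for all but $o(n^r)$ values of $e$ in $[0,\binom nr]$.
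\end{theorem}

We do not determine the exact maximum for the remaining values of $e$, nor the exact link in Theorem \ref{spec}.

The proof of Theorem \ref{main} reduces to $p=1/2$ and studies the sum $S$ of $r$ independent random degrees of an extremal limit object. Variational arguments for degree moments of graphs appear in Reiher and Wagner \cite{RW}. Our main tool is to tilt the vertex measure exponentially and to differentiate the edge density, as in the Margulis--Russo formula \cite{Ru}. Extremality bounds this derivative from below along the whole path, while the density stays in $[0,1]$.

In a probabilistic setting, Li and Prokhorov \cite{LP} state a sharp mean--variance bound on $\E(S-t)_+$ for a fixed $t$. This quantity is a Legendre transform of ours, so it can only detect densities with $q\ge(1-\frac1{2r})^r$. We do not use their result.

Section 2 reduces the spectral problem to $P_2$. Section 3 derives an integral inequality for the extremal limit objects, and Section 4 estimates the integral. Section 5 proves the three theorems.

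\section{Lemmas on uniform hypergraphs}

In this section $r,e,k,\alpha,\xi$ are as in Theorem \ref{spec}, and $D=\binom k{r-1}$. The two lemmas are spectral counterparts of the reductions for the Lagrangian in \cite{GLM1}.

\begin{lemma}\label{onevertex}
For large $k$, an $r$-graph $H$ with $e$ edges and maximum spectral radius is $K_k^r+L$ for some $L$, apart from isolated vertices.
\end{lemma}

\begin{proof}
Add an isolated vertex to $H$. Let $\mathbf x\ge0$ be an optimal vector, scaled so that $\sum x_v^r=k$. No non-edge has a larger product than an edge. We have $\binom{k-1}{r-1}\le\rho\le D$, the upper bound by \cite{BL}. With $\gamma(s)=s^r-rs+r-1\ge0$,
$$\sum_{E\in H}\gamma(x_E)+\sum_{E\notin H}x_E^r=\sum_{|E|=r}x_E^r-k\rho+(r-1)e=\sum_{|E|=r}x_E^r-\frac{k^r}{r!}+O(D).$$
Choose $r$ vertices independently, taking $v$ with probability $x_v^r/k$. The last sum is $k^r/r!$ times the probability that they are distinct. Hence this probability is $1-O(1/k)$, and the left side is $O(D)$.

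Let $Z_i$ be the value of $\ln x_v$ at the $i$th random vertex, and put $\|Z\|=(\E\min\{1,Z^2\})^{1/2}$, which is subadditive. Since $\gamma(s)\ge c\,s^r\min\{1,\ln^2s\}$ for some $c>0$, we get $\|Z_1+\dots+Z_r\|=O(k^{-1/2})$. Resampling one vertex gives the same bound for $\|Z_1-Z_2\|$, and therefore for $\|Z_1\|$. That is,
$$\sum_v x_v^r\min\{1,\ln^2x_v\}=O(1).$$
So $\mathbf x$ is bounded, and the \emph{small} vertices, those with $x_v<1/2$, have $\sum x_v^r=O(1)$. The set $A=\{v:|x_v-1|\le k^{-1/4}\}$ has $k+o(k)$ elements, and $\sum_{v\notin A}x_v^r=o(k)$.

Since $\gamma(s)+s^r$ is bounded away from $0$, only $O(D)$ edges contain a small vertex. Thus all degrees are $O(D)$. In the equation $\rho x_v^{r-1}=\sum_{F\cup\{v\}\in H}x_F$, the sets $F\not\subset A$ therefore contribute $o(D)$, by H\"older's inequality. Hence, uniformly in $v$,
$$x_v^{r-1}=a_v+o(1),$$
where $a_v$ is the proportion of $(r-1)$-subsets of $A\setminus\{v\}$ in the link of $v$.

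We use the following observation. No exchange of edges for non-edges can change $\sum_{E\in H} x_E$ by $o(D)$ while changing $\sum_{F\cup\{v\}\in H}x_F$ by $\Omega(D)$ for some $v$. Otherwise, optimizing $x_v$ would make $\sum x_E-\frac\rho r\sum x_w^r$ positive for the new hypergraph, against maximality.

Pass to a subsequence, and suppose first that some $a_v$ stays away from $0$ and $1$. Then there are both edges and non-edges of product $x_v+o(1)$. A second such vertex $w$ would have $x_w=x_v+o(1)$, and we could exchange $\Omega(D)$ edges at $v$ for non-edges at $w$, against the observation. So all other entries are $o(1)$ or $1+o(1)$. Let $A'$ be the set of vertices with entries $1+o(1)$. Comparing products shows that $H$ contains all $r$-subsets of $A'$ and that all its edges lie in $A'\cup\{v\}$. This is the required form.

Otherwise all entries are $o(1)$ or $1+o(1)$, so $H$ contains the clique on $A'$ or is contained in it. Their sizes differ by $\Omega(D)$. In the first case, move $\Omega(D)$ edges of product $o(1)$ to the isolated vertex, with links in $A'$. In the second case, a vertex $v\in A'$ lies in only $o(D)$ missing subsets of $A'$; exchange $\Omega(D)$ edges at $v$ for missing subsets of $A'\setminus\{v\}$. Both exchanges contradict the observation.
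\end{proof}

\begin{lemma}\label{expansion}
Let $L$ have $s=\alpha D$ edges, and let $V$ be the variance of $d_L(u)/\binom{k-1}{r-2}$ over $u\in[k]$. Then
$$\rho(K_k^r+L)=\binom{k-1}{r-1}+\binom{k-1}{r-2}\left(\xi^r+\frac{\xi^r(1-\xi^r)+\frac r2\xi^2V}{k}+O(k^{-2})\right).$$
\end{lemma}

\begin{proof}
Write the Perron vector as $x_u=1+h_u$ on $[k]$, with $\sum h_u=0$, and let $z$ be its entry at the new vertex. We have $\rho=(1+O(1/k))D$ and $\rho z^{r-1}=\sum_{F\in L}x_F$, so $z=O(\max x_u)$. For $u,w\in[k]$, the eigenvalue equations give
$$\rho(x_u^{r-1}-x_w^{r-1})+(x_u-x_w)\sum_{F\in\binom{[k]\setminus\{u,w\}}{r-2}}x_F=z\Bigl(\sum_{u\in F\in L}x_{F\setminus u}-\sum_{w\in F\in L}x_{F\setminus w}\Bigr).$$
Taking the largest and smallest entries shows that $h_u=O(1/k)$. Substituting this back gives
$$z^{r-1}=\frac s\rho+O(k^{-1}),\qquad h_u=\frac{z(d_L(u)-\bar d)}{(r-1)\rho}+O(k^{-2}),$$
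where $\bar d$ is the average degree of $L$. The identity $\sum x_E=\frac\rho r\|\mathbf x\|_r^r$ expands to
$$\binom kr+zs+z\sum_u d_L(u)h_u=\frac\rho r\Bigl(k+\binom r2\sum_u h_u^2+z^r\Bigr)+O(k^{r-3}).$$
The function $zs-\rho z^r/r$ is stationary at $z^{r-1}=s/\rho$. Therefore
$$\rho=\binom{k-1}{r-1}+\binom{k-1}{r-2}\Bigl(\xi^r(D/\rho)^{1/(r-1)}+\frac{r\xi^2V}{2k}+O(k^{-2})\Bigr).$$
This gives $\rho/D=1-(r-1)(1-\xi^r)/k+O(k^{-2})$, and one more substitution finishes the proof.
\end{proof}

\section{Lemmas on extremal kernels}

In Sections 3 and 4, $r\ge2$ is fixed.

\begin{definition}
A \emph{kernel} is a symmetric measurable function $f\colon\Omega^r\to[-1,1]$, where $\Omega$ is a probability space. Its \emph{degree} is the random variable $X_f(\omega)=\E f(\omega,\omega_2,\dots,\omega_r)$. Let $u$ be the supremum of $\E X_f^2$ over all kernels with $\E f=0$. Such a kernel is \emph{extremal} if $\E X_f^2=u$.
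\end{definition}

Put $u_0=2^{1/r}-1$. The kernel that is $1$ on a set $A^r$ of measure $1/2$, and $-1$ elsewhere, has degrees $-1$ and $u_0$. Hence $u_0\le u\le1$. We will prove that $u=u_0$. For a random variable $X$, let $X_1,\dots,X_r$ be independent copies and $S$ their sum.

\begin{lemma}\label{compact}
Suppose that $\E f_n\to0$, that $X_{f_n}\to X$ in distribution, and that $\E X^2\ge u$. Then $X$ is distributed as the degree of an extremal kernel. In particular, extremal kernels exist.
\end{lemma}

\begin{proof}
Let $t$ be a median of $S$. Let $f=\sgn(S-t)$, with a constant value on $\{S=t\}$ chosen so that $\E f=0$. If $S_n$ is the sum of the degrees of the $r$ arguments of $f_n$, then $r\E X_{f_n}^2=\E S_nf_n\le\E|S_n-t|+o(1)$. Hence
$$r\E X^2\le\E|S-t|=\E Sf=r\E XX_f\le r\sqrt{u\,\E X^2}.$$
Equality must hold throughout, so $\E X^2=u$ and $X_f=X$.
\end{proof}

For the rest of this section, $f$ is extremal, $X=X_f$, and $K\subset[-1,1]$ is the support of the law of $X$.

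\begin{lemma}\label{stationary}
There is a real $t$ with $f=\sgn(S-t)$ almost surely such that the following holds. Put $T=t-X_2-\dots-X_r$ and $\zeta=t+(r-\frac12)u-\frac12$. For every $x\in K$,
\begin{equation}\label{tail}
\Pr(T=x)=0,\quad 2\Pr(T>x)=1-x,\quad 2\E(T-x)_+=\zeta+\tfrac12(1-x)^2 .
\end{equation}
Consequently, for $x<x'$ in $K$,
\begin{equation}\label{mid}
2\Pr(x<T<x')=x'-x,\qquad \E(T\mid x<T<x')=\tfrac12(x+x').
\end{equation}
\end{lemma}

\begin{proof}
We may add finitely many points of measure zero to $(\Omega,P)$ and extend $f$ to them in any symmetric way. For a kernel $f'$ and a probability measure $Q$, replace $f$ by $f+s(f'-f)$ and $P$ by $P+s(Q-P)$. The derivatives of $\E f$ and $\E X^2$ at $s=0$ are
\begin{align*}
\delta_1&=\E(f'-f)+r\int X\,d(Q-P),\\
\delta_2&=\frac2r\E S(f'-f)+\int\Bigl(X(\omega)^2+2\E\bigl[(X_2+\dots+X_r)f(\omega,\cdot)\bigr]\Bigr)d(Q-P).
\end{align*}
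The attainable pairs $(\delta_1,\delta_2)$ form a convex set, on which $\delta_1$ takes both signs. No pair has $\delta_1=0<\delta_2$: mixing with a constant kernel would correct the mean at a cost of $O(s^2)$, against extremality. So there is $t$ with $\delta_2\le\frac{2t}r\delta_1$ for all pairs.

Taking $Q=P$ shows that $f=\sgn(S-t)$ almost surely on $\{S\ne t\}$. Taking $f'=f$ and point masses $Q$ shows that
$$\Xi(\omega)=X(\omega)^2-2\E[Tf(\omega,\cdot)]$$
is at most $\E\Xi$ everywhere, and hence equals $\E\Xi$ almost surely. Let $g(x)=\E|T-x|$. Then $\Xi=2g(X)-X^2$ almost surely, and $\E g(X)=\E(S-t)f=ru$. At a new point with $f(\omega,\cdot)=\sgn(x-T)$, we have $\Xi=2g(x)-x^2+(X(\omega)-x)^2$. Therefore
$$g(x)\le\tfrac12x^2+(r-\tfrac12)u\quad\text{for all real $x$, with equality on $K$.}$$
Since $g$ is convex, it is differentiable at each $x\in K$, with $g'(x)=x$. As $\E T=t$, this gives \eqref{tail}, and hence $\Pr(S=t)=0$. Subtracting \eqref{tail} at $x'$ from \eqref{tail} at $x$ gives \eqref{mid}.
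\end{proof}

Put $y=\E X^3/u$. If $X\le\beta$, then
\begin{equation}\label{third}
u(\beta-u/\beta-y)=\E(\beta-X)(X+u/\beta)^2\ge0 .
\end{equation}
In particular $\eta:=1-u-y\ge0$.

\begin{lemma}\label{variance}
If $\eta<6\zeta$, then $\max K<Bu$, where $B=(r-\frac14)^2/r$.
\end{lemma}

\begin{proof}
Let $b=\max K>0$ and $\delta=1-b$. Since $\zeta>0$, \eqref{tail} shows that $\delta>0$. Put $m_j=2\E(t-S)_+^j$. By \eqref{tail} and symmetry,
$$m_1=\zeta+\tfrac12(1+u)=t+ru,\qquad m_2=tm_1-r\E X\bigl(\zeta+\tfrac12(1-X)^2\bigr).$$
Hence $m_2-m_1^2=ru(\eta/2-\zeta)$.

For $x\in K$, apply Jensen's inequality separately on $\{x<T<b\}$ and on $\{T>b\}$. This gives
\begin{align*}
2\E(T-x)_+^2&\ge\tfrac14(b-x)^3+\delta\bigl(b-x+\delta/2+\zeta/\delta\bigr)^2\\
&=\tfrac14(1-x)^3+\tfrac14\delta(1-x)(b-x)+\zeta(1+b-2x)+\zeta^2/\delta .
\end{align*}
Average over $x=X$, using $\E(1-X)^3=(1+u)^2+u\eta$. We obtain
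\begin{align*}
ru(\eta/2-\zeta)&\ge\tfrac14u\eta+\zeta(b-u)+\tfrac14\delta(b+u)+b\zeta^2/\delta\\
&\ge\tfrac14u\eta+\zeta\bigl(b-u+\sqrt{b(b+u)}\bigr).
\end{align*}
As $\eta<6\zeta$, it follows that $b+\sqrt{b(b+u)}<c:=(2r-\frac12)u$. Thus $b<c^2/(2c+u)=Bu$.
\end{proof}

For $|\lambda|<1$, $-\frac1{18}\le\tau\le0$ and $w>0$, define
$$M(z)=1+w\int_0^z\ee^{-\lambda x}\sinh x\,dx,\qquad J(\lambda,\tau,w)=rw\int_0^\infty\frac{\ee^{-(\tau+2\lambda/3)z}}{M(z)^{r+1}}\,dz .$$
The next lemma is the key step.

\begin{lemma}\label{flux}
Suppose that $|X|\le\beta$, and put $h=\beta+u/\beta$. If $-\frac1{18}\le\tau\le0$ and $t+y/6\le h\tau/2$, then
$$h\,J(y/h,\ \tau,\ 4u/h^2)\le2 .$$
\end{lemma}

\begin{proof}
By \eqref{third} for $X$ and $-X$, we have $|y|<h$. If $x<x'$ are consecutive points of $K$, then $u+xx'=\E(X-x)(X-x')\ge0$. Together with $(\beta+x)(\beta-x')\ge0$, this gives $x'-x\le h$.

For $\theta\ge0$ put
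$$m(\theta)=\E\ee^{-\theta X},\qquad \Pi(\theta)=m(\theta)^{-r}\,\E\bigl[\sgn(t-S)\ee^{-\theta S}\bigr].$$
Then $\Pi(0)=0$ and $\Pi\le1$. The derivative $\Pi'$ is $r$ times the covariance of $-X_1$ and $\sgn(T-X_1)$ under the tilted product measure. Let $X'$ be a copy of $X$, with $X,X',T$ independent. Writing the covariance with two copies gives
$$\Pi'(\theta)=\frac{r\ee^{-t\theta}N(\theta)}{m(\theta)^{r+1}},\qquad N(\theta)=2\E\bigl[(X'-X)\ee^{\theta(T-X-X')};\,X<T<X'\bigr].$$

We bound $N$ in two ways. Let $\psi_d(\theta)=d/(2\sinh(d\theta/2))$, which decreases in $d$. For $x<x'$ in $K$, \eqref{mid} and Jensen's inequality give
\begin{equation}\label{jensen}
2\E[\ee^{\theta T};\,x<T<x']\ge(x'-x)\ee^{\theta(x+x')/2}=\psi_{x'-x}(\theta)\,(\ee^{\theta x'}-\ee^{\theta x}).
\end{equation}
Since $\frac12\E(X-X')^2=u$ and $\frac12\E(X-X')^2(X+X')=uy$, a second use of Jensen's inequality gives
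$$N(\theta)\ge\tfrac12\E(X-X')^2\ee^{-\theta(X+X')/2}\ge u\ee^{-y\theta/2}.$$
We may also cut $[x,x']$ at points of $K$ into intervals of length at most $h$, and sum \eqref{jensen} over them. This gives
$$N(\theta)\ge\tfrac12\psi_h(\theta)\,\E(X'-X)(\ee^{-\theta X}-\ee^{-\theta X'})=\psi_h(\theta)\,m'(\theta).$$

Define $\hat m$ and $\tilde m$ by $\hat m(0)=\tilde m(0)=1$, $\hat m'=N/\psi_h$ and $\tilde m'=u\ee^{-y\theta/2}/\psi_h$. Both increase to infinity, and the two bounds show that $\hat m\ge\max\{m,\tilde m\}$. Let $t'=h\tau/2-y/6\ge t$. Since $t'>-h/2$, the function $A(\theta)=\ee^{-t'\theta}\psi_h(\theta)$ is decreasing. Hence
$$1\ge\int_0^\infty\Pi'\,d\theta\ge\int_0^\infty A\,\frac{r\hat m'}{\hat m^{r+1}}\,d\theta\ge\int_0^\infty A\,\frac{r\tilde m'}{\tilde m^{r+1}}\,d\theta .$$
For the last step, substitute $U=\hat m^{-r}$ and $U=\tilde m^{-r}$ respectively; the larger function reaches each level at a smaller $\theta$. With $z=h\theta/2$, the last integral is $\frac h2J(y/h,\tau,4u/h^2)$.
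\end{proof}

\section{Lemmas on the function $J$}

\begin{lemma}\label{monotone}
The function $J$ is increasing in $w$. It is strictly decreasing in $\lambda\in(-1,1)$ in each of the following cases:
\begin{enumerate}
\item $-\frac1{18}\le\tau\le0$ and $(r+1)w\le3$;
\item $\tau=0$ and $(r+1)w\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$k(z)=\ee^{-\lambda z}\sinh z,\quad C(z)=\coth z+\tau-\frac\lambda3,\quad \varphi(z)=\frac1{k(z)}\int_0^zxk(x)\,dx .$$
Let $A(z)=\ee^{(\lambda/3-\tau)z}/\sinh z$, so that $A'=-CA<0$. We have $J=\int_0^1A(z)\,dU$, where $z$ is determined by $M(z)^{-r}=U$. So $J$ increases with $w$. At fixed $U$ we have $\partial z/\partial\lambda=\varphi(z)$. Therefore
\begin{equation}\label{derivative}
-\frac{\partial J}{\partial\lambda}=\frac{rw}3\int_0^\infty z\,(G-1)\,W\,dz,\qquad G=\frac{3C\varphi}{z},\quad W=\frac{\ee^{-(\tau+2\lambda/3)z}}{M^{r+1}} .
\end{equation}
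The integrand decays exponentially, locally uniformly in $\lambda$, which justifies the differentiation. Let $z_1=2$ if $\lambda\ge0$, and $z_1=1$ if $\lambda<0$. Let $j=4$ in case 1 and $j=8$ in case 2. We show that the integral is nonnegative over $[0,z_1]$ and positive over $[z_1,\infty)$.

\medskip\noindent\emph{Step 1: a lower bound for $G$ on $[0,z_1]$.}
Write $\mathcal D\phi=\phi'+(\coth z-\lambda)\phi=(k\phi)'/k$, so that $\mathcal D\varphi=z$. The polynomial $P=1+\lambda z/4-z^2/12$ is positive on $[0,z_1]$. We use
$$1+z^2/3-z^4/45\le z\coth z\le1+z^2/3 .$$
The upper bound gives
$$\mathcal D\Bigl(\frac{z^2P}3\Bigr)\le\frac z3\Bigl(3-\frac{z^2}{12}-\frac14\Bigl(\frac{z^2}3-\lambda z\Bigr)^2\Bigr)\le z,$$
so $\varphi\ge z^2P/3$. The lower bound then gives
$$G\ge\bigl(1+(\tau-\lambda/3)z+z^2/3-z^4/45\bigr)P=:1+zq_\lambda(z).$$
Here $q_\lambda$ is concave in $\lambda$, and
\begin{align*}
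q_0&=\tau P+\frac z4-\frac{z^3}{20}+\frac{z^5}{540},\\
q_{\pm1}&=\tau P\mp\frac1{12}+\frac z6\pm\frac{z^2}9-\frac{z^3}{20}\mp\frac{z^4}{180}+\frac{z^5}{540}.
\end{align*}
It follows that $q_{-1}\ge0$ on $[0,1]$, and that on $[0,2]$
$$q_0\ge R_0:=\tau+\frac z4-\frac{z^3}{20},\qquad q_1\ge R_1:=\tau\Bigl(1+\frac z4\Bigr)-\frac1{12}+\frac z6+\frac{z^2(2-z)}{18}.$$
Thus $(G-1)/z$ is at least $(1-\lambda)R_0+\lambda R_1$ for $\lambda\ge0$, and at least $(1+\lambda)R_0$ for $\lambda<0$. Each $R_i$ that occurs is nonpositive at $0$, first increases and then possibly decreases, and is positive at $z_1$. So it changes sign at most once, from negative to positive. In particular $G(z_1)\ge1$.

\medskip\noindent\emph{Step 2: the integral over $[0,z_1]$.}
We claim that $W/(z_1-z)^j$ is nondecreasing on $[0,z_1)$. Since $-W'/W\le\frac23\lambda+\frac34jk$, it suffices to check that
$$(z_1-z)\bigl(\tfrac23\lambda+\tfrac34jk(z)\bigr)\le j .$$
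For $\lambda<0$ this follows from $k\le\ee^{2z}/2$ and $(1-z)\ee^{2z}\le\ee/2$. For $0\le\lambda\le1$ the left side is convex in $\lambda$. At $\lambda=0$ use $(2-z)\sinh z\le(2-z)z/(1-z^2/6)\le\frac43$. At $\lambda=1$ use $(2-z)k\le(2-z)\min\{z,\frac12\}\le\frac34$. This proves the claim.

By the claim and the single sign change, $\int_0^{z_1}z^2R_iW\,dz\ge0$ as soon as $R_i$ has nonnegative mean under the density proportional to $z^2(z_1-z)^j$. For $j=4$, the first three moments of this density are $\frac34,\frac23,\frac23$ if $z_1=2$, and $\frac38,\frac16,\frac1{12}$ if $z_1=1$. The mean of $R_0$ is positive in both cases. For $z_1=2$, the mean of $R_1$ is at least
$$-\frac{19}{288}-\frac1{12}+\frac18+\frac1{27}>0 .$$
For $j=8$ we have $\tau=0$, so $R_0\ge0$ and $R_1\ge\frac z6-\frac1{12}$. The first moment is $\frac12$ when $z_1=2$, which is enough.

\medskip\noindent\emph{Step 3: the range $z>z_1$.}
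Direct differentiation gives
$$\mathcal D\Bigl(\varphi-\frac z{3C}\Bigr)=\frac z{3C^2}\Bigl(1+C\bigl(\coth z-\tfrac1z+3\tau\bigr)+\bigl(\tau-\tfrac\lambda3\bigr)\coth z\Bigr).$$
This is positive for $z\ge1$, since there $\coth z-1/z>0.3$ and $\coth z<1.32$, while $\tau-\lambda/3\ge-\frac7{18}$. As $G(z_1)\ge1$, we get $G>1$ for $z>z_1$. Hence \eqref{derivative} is positive.
\end{proof}

On the curve $w=1-\lambda^2$, the function $J$ is an incomplete beta integral. Let $0<a\le\frac12$, $\lambda=1-2a$, $w=4a(1-a)$ and $\omega=a/(1-a)$. Then $M(z)=\ee^{2az}(1-a+a\ee^{-2z})$. With $\kappa=\frac\tau2+\frac13+(r+\frac13)a$, we get $J=2raF$, where
\begin{equation}\label{beta}
F=\int_0^\infty\frac{(1-a)\ee^{-\kappa x}\,dx}{(1-a+a\ee^{-x})^{r+1}}=\int_0^1s^{\kappa-1}\bigl(1+\omega(1-s)\bigr)^{r-\kappa}ds .
\end{equation}
The substitutions are $x=2z$ and $s=\ee^{-x}/(1-a+a\ee^{-x})$.

\begin{lemma}\label{numeric}
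If $\tau=0$, $a\le\frac12$ and $1/a\ge0.693r+0.547$, then $F>(1-\frac1{4r})^2$.
\end{lemma}

\begin{proof}
Put $v=1-\ee^{-x}$. The logarithmic derivative in $a$ of the first integrand in \eqref{beta} is
$$-\frac1{1-a}-\Bigl(r+\frac13\Bigr)x+\frac{(r+1)v}{1-av}.$$
This is nonpositive, because $v/(1-av)$ is at most $1/(1-a)$ and also at most $2\tanh(x/2)\le x$. So we may take $a$ as large as allowed. For $r=2$ this is $a=\frac12$, and $F=\pi/4>(7/8)^2$.

For $r\ge3$ take $1/a=0.693r+0.547$, and put $n=r-\kappa$ and $c_i=(n-i)\omega/(\kappa+1+i)$. Taylor's theorem in the second integral gives
$$\kappa F\ge1+c_0+c_0c_1+\dots+c_0\cdots c_{d-1}\qquad\text{if }n(n-1)\cdots(n-d)\ge0 .$$
For $r=3,4,5$ this gives the following values.
$$\begin{array}{c|c|c|c|c|c}
r&\kappa&\omega&d&F\text{ exceeds}&(1-\frac1{4r})^2\\\hline
3&1.6026\ldots&1/1.626&3&0.842&0.8402\ldots\\
4&1.6389\ldots&1/2.319&2&0.883&0.8789\ldots\\
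5&1.6626\ldots&1/3.012&2&0.904&0.9025
\end{array}$$
For $r\ge6$ put $x=1/r\le\frac16$. Then $\kappa\le1.777-0.58x$, $n>4$ and $\omega\ge1.443x/(1-0.65x)$. Thus, for $i\le3$,
$$c_i\ge\frac{1.443\,\bigl(1-(1.777+i)x+0.58x^2\bigr)}{(1-0.65x)(2.777+i-0.58x)}.$$
This yields
$$c_0\ge0.519-0.51x,\quad c_1\ge0.382-0.84x,\quad c_2\ge0.3-x,\quad c_3\ge0.24-1.1x .$$
Indeed, after clearing denominators, each difference is concave on $[0,\frac16]$ and positive at both ends. Taking $d=4$, we get
$$\kappa F\ge1.791-1.687x+1.56x^2>1.777-1.468x+0.41x^2\ge\kappa(1-x/4)^2 .$$
The middle inequality holds because $0.219^2<4\cdot0.014\cdot1.15$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove that $u=u_0$, and that the degree $X$ of an extremal kernel takes its values in $\{1,-u_0\}$ or in $\{-1,u_0\}$. The kernel $-f$ is also extremal, with $X,t,y$ replaced by their negatives. We use the bounds
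\begin{equation}\label{u0}
\frac cr+\frac{c^2}{2r^2}+\frac{c^3}{6r^3}\le u_0\le\frac c{r-c/2},\qquad c=\ln2 .
\end{equation}

\medskip\noindent\emph{Case 1: $\eta<6\zeta$ holds for both $f$ and $-f$.}
By Lemma \ref{variance}, $|X|<\beta:=Bu$, and so $u<\beta^2$. Changing sign if necessary, assume that $t+y/6\le0$. Put $h=\beta+u/\beta$ and
$$a=\frac1{Bh}=\frac1{1+B^2u}<\frac12 .$$
Then $w:=4u/h^2=4a(1-a)$, and $y/h\le1-2a$ by \eqref{third}. From $B^2\ge r^2-r+\frac13$ and \eqref{u0} we get
$$1/a\ge1+B^2u_0\ge1+cr-c+c^2/2\ge0.693r+0.547 .$$
Also $(r+1)w\le6$: use $w\le1$ for $r\le5$, and $w\le4a$ for $r\ge6$. Lemmas \ref{flux}, \ref{monotone} and \ref{numeric} now give
$$1\ge\frac h2J(y/h,0,w)\ge\frac h2J(1-2a,0,w)=\frac rB\,F>1,$$
a contradiction.

\medskip\noindent\emph{Case 2: $\eta\ge6\zeta$, after a change of sign if necessary.}
This says that $t+y/6\le\frac23-(r-\frac13)u$. Take $\beta=1$ and $h=1+u$, and put
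$$h_0=1+u_0,\quad\lambda_0=\frac{1-u_0}{h_0},\quad w_0=\frac{4u_0}{h_0^2},\quad\tau_0=\frac2{h_0}\Bigl(\frac23-\Bigl(r-\frac13\Bigr)u_0\Bigr).$$
By \eqref{u0}, we have $(r-\frac13)u_0\ge c(1-\frac1{9r^2})>\frac23$ and $(r-\frac{13}{36})u_0\le c<\frac{25}{36}$. These say that $-\frac1{18}<\tau_0<0$. Moreover $w_0\le4u_0/(1+2u_0)\le4c/(r+3c/2)$, so $(r+1)w_0<3$.

Since $u_0\le u\le1$, we have
$$2(t+y/6)/h\le\tau_0,\qquad 4u/h^2\ge w_0,\qquad y/h\le\lambda_0 .$$
At $(\lambda_0,\tau_0,w_0)$, formula \eqref{beta} has $\omega=u_0$ and $\kappa=1$. Hence $F=((1+u_0)^r-1)/(ru_0)=1/(ru_0)$ and $J=2/h_0$. By Lemmas \ref{flux} and \ref{monotone},
$$2\ge hJ(y/h,\tau_0,w_0)\ge hJ(\lambda_0,\tau_0,w_0)=2h/h_0\ge2 .$$
So $u=u_0$, and strict monotonicity gives $y=1-u_0$. By \eqref{third}, $X$ takes its values in $\{1,-u_0\}$, as claimed.

\medskip
Now consider a sequence of $r$-graphs $H$ whose densities tend to $p$. Complementation preserves the variance of the degrees, so we may assume that $p\ge\frac12$. Then $p^2+V_r(p)=p^{2-1/r}$, and a clique attains this value. Add isolated vertices to $H$ to reach $n'\sim(2p)^{1/r}n$ vertices. Let $f$ be $1$ on the $r$-tuples that form edges and $-1$ on all others. Then $\E f\to0$, and Lemma \ref{compact} shows that $\E X_f^2\le u_0+o(1)$. Hence
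$$P_2(H)\le\Bigl(\frac{1+u_0}4+o(1)\Bigr)\frac{(n')^{2r-1}}{(r-1)!^2}=\bigl(p^{2-1/r}+o(1)\bigr)\frac{n^{2r-1}}{(r-1)!^2}.$$

Suppose that equality holds asymptotically. By Lemma \ref{compact}, every limit law of $X_f$ is one of the two laws found above. If its values are $-1$ and $u_0$, then $(1-2^{-1/r}+o(1))n'$ vertices have degree $o(n^{r-1})$. The other vertices carry almost all the edges, and so span an almost complete hypergraph. If its values are $1$ and $-u_0$, then only $o(n)$ vertices are isolated. So $p=\frac12$, and the same argument applies to the complement. Uniformity in $p$ follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By Lemma \ref{onevertex}, a maximum hypergraph is $K_k^r+L$. By Lemma \ref{expansion}, the variance $V$ of $L$ is within $O(1/k)$ of its maximum over the $(r-1)$-graphs on $[k]$ of density $\alpha$. Theorem \ref{main} gives $V=V_{r-1}(\alpha)+o(1)$ and the structure of $L$.
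\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For $|L|=s:=e-\binom kr$, the difference $P_2(K_k^r+L)-P_2(L)$ does not depend on $L$. So for the first assertion it suffices to show that a maximizer $H$ has the form $K_k^r+L$. We work along a sequence of maximizers, pass to subsequences freely, and write $\alpha$ also for its limit.

Let $A$ be the set of vertices of degree at least $\frac12\binom k{r-1}$. Put $a=|A|$ and $D=\binom{a-1}{r-1}$. Let $\mathcal M$ be the set of non-edges inside $A$, and $\mathcal N$ the set of edges not inside $A$. Define
$$\sigma_v=\frac{d(v)}D-\mathbf 1_A(v),\qquad\mu=\frac{|\mathcal M|+|\mathcal N|}D,\qquad\nu=\frac1D\sum_{E\in\mathcal N}(|E\setminus A|-1).$$
By Theorem \ref{main}, $a=k+o(n)$ and $\mu=o(n)$. All degrees are at most $(2^{1-1/r}+o(1))D$, so $|\sigma_v|\le c$ for a constant $c<1$. We have
\begin{equation}\label{count}
(|\mathcal N|-|\mathcal M|)/D=(k-a+\alpha)(1+o(1)),
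\end{equation}
and expanding the squares gives
$$P_2(H)=aD^2+(2r-1)D\Bigl(e-\binom ar\Bigr)-D^2\Psi,\qquad\Psi=\mu+2\nu-\sum_v\sigma_v^2 .$$
With $A$ fixed, this identity holds for every $r$-graph with $e$ edges on the same vertices.

\medskip\noindent\emph{Step 1: one exceptional vertex.}
Let $\chi$ be the function of period $1$ with $\chi(x)=|x|-x^2$ on $[-1,1]$. It satisfies $\chi(x+x')\le\chi(x)+\chi(x')$, with equality only if $x$ or $x'$ is an integer.

Compare $H$ with a hypergraph $K_k^r+L$ whose clique contains $A$ if $a\le k$, and which lies inside $A$ otherwise. Put $j=|k-a|+1$. In this competitor, the new vertex has $\chi(\sigma_v)=\chi(\alpha)+o(1)$, at most $j$ further vertices have $|\sigma_v|=1+o(1)$, and the rest have $\sigma_v=O(j/n)$. The sum of $|\sigma_v|$ over the vertices of the first two kinds is $\mu+o(j)$, and $\nu=o(j)$. So the competitor has $\Psi=\chi(\alpha)+o(j)$. For $H$, \eqref{count} gives $j=O(\mu)$, and therefore
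\begin{equation}\label{upper}
\Psi\le\chi(\alpha)+o(\mu).
\end{equation}

Choose $\gamma\to0$ with $\mu=o(\gamma^2n)$. Let $U$ be the set of vertices that lie in at least $\gamma D$ members of $\mathcal M\cup\mathcal N$. Then $|U|\le r\mu/\gamma$, so only $o(\mu D)$ sets contain two vertices of $U$. Also $\sum_{v\notin U}\sigma_v^2=o(\mu)$. Put
$$\mu_0=\mu-\sum_{v\in U}|\sigma_v|,\qquad\sigma_0=\frac{|\mathcal N|-|\mathcal M|}D-\sum_{v\in U}\sigma_v .$$
It follows that $|\sigma_0|\le\mu_0+o(\mu)$ and
\begin{equation}\label{lower}
\Psi=\sum_{v\in U}\chi(\sigma_v)+\mu_0+2\nu+o(\mu).
\end{equation}
Since $\chi(\sigma_v)\ge(1-c)|\sigma_v|$, \eqref{upper} gives $\mu=O(1)$.

Choose $v$ with $|\sigma_v|$ maximal, and let $\sigma_v\to\sigma$. If $\sigma=0$, then $\Psi\ge\mu-o(1)\ge\min\{\alpha,1-\alpha\}-o(1)$, against \eqref{upper}. So $\sigma\ne0$ and $v\in U$. By \eqref{count}--\eqref{lower} and subadditivity, $\chi(\sigma)+\chi(\alpha-\sigma)\le\chi(\alpha)$. Hence $\sigma\in\{\alpha,\alpha-1\}$, and all other terms of \eqref{lower} have sum $o(1)$. Thus $\nu=o(1)$ and $\mu=|\sigma|+o(1)$. So all but $o(D)$ members of $\mathcal M\cup\mathcal N$ contain $v$, and they lie in $\mathcal N$ if $\sigma>0$ and in $\mathcal M$ if $\sigma<0$. In particular $\sigma_w=o(1)$ uniformly for $w\ne v$.

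\medskip\noindent\emph{Step 2: the exact structure.}
Call $\sum_{w\in E}d(w)/D$ the weight of an $r$-set $E$. Every edge is heavier than every non-edge, since otherwise exchanging them would increase $P_2$. By Step 1, $d(v)/D$ tends to $\alpha$ or to $1+\alpha$.

Suppose that it tends to $\alpha$, and let $A'=A\setminus\{v\}$. Up to $o(1)$, the subsets of $A'$ have weight $r$, the other subsets of $A'\cup\{v\}$ have weight $r-1+\alpha$, and all remaining sets have weight at most $r-1$. The middle class contains both edges and non-edges. So $H$ has the required form.

Suppose that it tends to $1+\alpha$. There are non-edges of weight $r-1+o(1)$. Hence $\mathcal M$ is empty, and every edge of $\mathcal N$ has exactly one vertex outside $A$. Thus $a=k$ and $|\mathcal N|=s$. Let $L$ be the link of $v$ in $\mathcal N$, and let $s'=s-|L|=o(D)$. Then
$$P_2(\mathcal N)\le(s-s')^2+P_2(L)+o(D)s'\le s^2+P_2(L).$$
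So $P_2(K_k^r+L')>P_2(H)$ for any $L'$ on $[k]$ with $s$ edges and $P_2(L')>P_2(L)$. We show that such an $L'$ exists.

Put $\ell=r-1\ge2$ and $b=(n-k)/k$. Then $b\le2^{1/r}-1+o(1)<1/r$. Choose independently one vertex outside $A$ and $\ell-1$ vertices of $A$. They form an edge of $L$ with probability $\pi$, where $\ell b\pi=\alpha+o(1)$. Let $V'$ and $V''$ be the variances of the conditional probability of this event, given the outside vertex and given one inside vertex respectively. By orthogonality, $V'+(\ell-1)V''\le\pi-\pi^2$. In units of $k\binom{k-1}{\ell-1}^2$ and up to $o(1)$, $P_2(L)$ equals
$$b(\pi^2+V')+b^2(\ell-1)^2(\pi^2+V'')\le b\pi+(\ell-1)^2b^2\pi^2=\frac\alpha\ell+\Bigl(1-\frac1\ell\Bigr)^2\alpha^2 .$$
In the same units, the complement of a clique gives
$$2\alpha-1+(1-\alpha)^{2-1/\ell}\ge\frac\alpha\ell+\Bigl(1-\frac1{2\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)\alpha^2,$$
which is larger. This contradiction proves the first assertion.

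\medskip
For the last assertion we use induction on $r$. For $r=2$, a colex or a lex graph is optimal by \cite{AK}. When $\frac12+\varepsilon\le p\le1-\varepsilon$, Theorem \ref{main} shows that it is the colex graph $Q_2(n,e)$. For $r\ge3$, the first assertion applies to all but $O(\varepsilon n^r)$ values $e\ge\frac12\binom nr$, with a constant independent of $\varepsilon$. By induction, $Q_{r-1}(k,s)$ is an optimal link for all but $o(n^r)$ of them. Complementation handles $e<\frac12\binom nr$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
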